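\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Kum}{\operatorname{Kum}}
\newcommand{\CH}{\operatorname{CH}}

\title[Relations among divisors and Chern classes]{The first relations among divisors and Chern classes \\ on manifolds of $K3^{[n]}$-type}
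\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the subring generated by divisors and Chern classes in the cohomology of a projective hyperk\"ahler manifold of $K3^{[n]}$-type. We prove that these classes satisfy no polynomial relation up to the middle dimension, and that this bound is sharp. For divisors alone, the absence of relations is a theorem of Bogomolov and Verbitsky.

In Picard rank one we also describe the relations in the next degree. For even $n$ there is exactly one, and it is given by the square root of the Todd class. For odd $n$ the same holds modulo relations among the Chern classes alone. Finally, we show that in Picard rank one the ring does not satisfy Poincar\'e duality when $n\geqslant 4$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Divisors and Chern classes}
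Let $X$ be an irreducible hyperk\"ahler manifold of dimension $2n$, with Beauville--Bogomolov--Fujiki form $\sq$. Its odd Chern classes vanish rationally. For a subspace $N\subset H^2(X,\BC)$ consider the free graded algebra
\[
P_N=\Sym(N)\otimes \BC[c_2,c_4,c_6,\ldots],
\]
where $N$ has degree $1$ and $c_{2k}$ has degree $2k$. Sending $c_{2k}$ to $c_{2k}(T_X)$ defines a homomorphism
\begin{equation}\label{eq:ev}
P_N\longrightarrow H^{2*}(X,\BC).
\end{equation}
An element of the kernel will be called a \emph{relation}.

The relations that involve only $H^2$ were found by Verbitsky and Bogomolov \cite{Ver,Bog}. There are none in degree $\leqslant n$, and for $N=H^2$ the classes $y^{n+1}$ with $\sq(y)=0$ generate all of them. Now let $X$ be projective and $N=\NS(X)_\BC$. Extending a conjecture of Beauville \cite{Beau}, Voisin \cite{Voi} predicted that every relation holds already in the Chow ring. For Hilbert schemes of points on $K3$ surfaces this was proved by Maulik and Negu\c{t} \cite{MN}. Their method lifts the relations without listing them.

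We are concerned here with the question of what the relations are, when $X$ is of $K3^{[n]}$-type and $n\geqslant2$. The cohomology ring is known to be free on suitable generators in a stable range \cite{Mar1}, but this range extends only about half way to the middle dimension.

\subsection{Relations up to the middle dimension}
Our first result adds the Chern classes to the injectivity statement of Bogomolov and Verbitsky.

\begin{thm}[Theorem \ref{thm:free}]\label{intro:free}
Let $X$ be of $K3^{[n]}$-type and let $N\subset H^2(X,\BC)$ be a non-degenerate subspace of dimension at most $21$. Then \eqref{eq:ev} is injective in degrees $\leqslant n$.
\end{thm}

The theorem applies to $N=\NS(X)_\BC$ for every projective $X$. Some restriction on $N$ is necessary, since $c_2(X)$ lies in $\Sym^2H^2(X)$ for $n\leqslant 3$, see \cite{BS}.

\subsection{The first relation}
Let $\td^{1/2}_{2k}$ be the degree $2k$ part of the square root of the Todd class, viewed as a polynomial in the even Chern classes. For $h\in N$ we put
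\begin{equation}\label{eq:W}
\mathsf W(h)=\sum_{0\leqslant 2k\leqslant n+1}\left(\frac{-2\,\sq(h)}{n+3}\right)^{k}
\frac{h^{n+1-2k}}{(n+1-2k)!}\,\td^{1/2}_{2k}\ \in P_N .
\end{equation}
This element is a relation of degree $n+1$ (Corollary \ref{cor:W}), so Theorem \ref{intro:free} is sharp whenever $N\neq0$. For isotropic $h$ it is the relation of Bogomolov and Verbitsky. For $n=2$ it reads $10h^3=\sq(h)\,h\,c_2$.

That $\mathsf W(h)$ vanishes is a quick consequence of known properties of $\td^{1/2}$. The new point is that it is essentially the only relation in its degree.

\begin{thm}[Theorem \ref{thm:first}]\label{intro:first}
Let $X$ be of $K3^{[n]}$-type and let $N=\BC h$ with $\sq(h)\neq0$. Every relation of degree $n+1$ is the sum of a multiple of $\mathsf W(h)$ and a relation that does not involve $h$. In particular, if $n$ is even, then $\mathsf W(h)$ spans the relations of degree $n+1$.
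\end{thm}

Hence the first case of Voisin's conjecture that has any content occurs in codimension $n+1$. In Picard rank one and for even $n$, this case is the single identity $\mathsf W(h)=0$ in $\CH^{n+1}(X)_\BQ$.

\subsection{Poincar\'e duality}
One may ask whether the relations in higher degree are determined by intersection numbers. This is not so.

\begin{thm}[Theorem \ref{thm:duality}]\label{intro:duality}
In the setting of Theorem \ref{intro:first}, assume that $n\geqslant4$. Then there is a polynomial of degree $2n-2$ in $h$ and the Chern classes which is non-zero in cohomology, but has intersection number zero with every such polynomial of degree $2$.
\end{thm}

\subsection{Method and earlier work}
The Looijenga--Lunts--Verbitsky algebra \cite{LL,Ver} allows us to assume that $X$ is the Hilbert scheme of a $K3$ surface $S$ and that $N\subset H^2(S)$. By Boissi\`ere and Nieper-Wi{\ss}kirchen \cite{BN1,BN2}, a multiplicative class of the tangent bundle is then an exponential in the Nakajima operators. We show that the quadratic part of the exponent already separates all polynomials in the Chern classes. One degree higher, the operators of even index single out $\td^{1/2}$ among all such polynomials.

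The coefficients of the quadratic part were computed by Nieper-Wi{\ss}kirchen \cite{N3}. We only need some of them to be non-zero, and we give a short geometric proof of this. Theorem \ref{intro:duality} uses Fujiki constants. We obtain them from universality \cite{EGL} and abelian surfaces \cite{N1}, following the treatment of the total Chern class by Cao, Oberdieck and Toda \cite{COT}.

\subsection{What remains open}
These results fall short of a presentation of the ring, and they do not settle Voisin's conjecture. We do not determine the relations of degree greater than $n+1$. For odd $n\geqslant5$ we also do not decide whether the Chern classes alone satisfy a relation of degree $n+1$. For $n=3$ they do (Remark \ref{rmk:n3}).

\subsection*{Notation and convention}
Cohomology has complex coefficients, and a class in $H^{2d}$ is said to have degree $d$. We write $[\,\cdot\,]_d$ for the part of degree $d$, and $[M]F$ for the coefficient of a monomial $M$ in a series $F$. Characteristic classes are those of the tangent bundle.

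We often use $\ch_2,\ch_4,\ldots$ in place of $c_2,c_4,\ldots$ as free generators. For a partition $\mu=(\mu_1,\ldots,\mu_\ell)$ with $m_k$ parts equal to $k$, we set
\[
\ell(\mu)=\ell,\qquad \mu!=\prod_k m_k!,\qquad \ch^\mu=\prod_i\ch_{2\mu_i},\qquad t^\mu=\prod_i t_{\mu_i}.
\]

\section{The square root of the Todd class}

In this section $X$ is any irreducible hyperk\"ahler manifold of dimension $2n$. We recall the facts that we need and derive the relation \eqref{eq:W}.

\subsection{Symmetries and Fujiki constants}\label{sec:llv}
By \cite{LL,Ver}, the Lie algebra $\mathfrak{so}(H^2(X),\sq)$ acts on $H^*(X)$ by derivations of degree zero. The action is the standard one on $H^2(X)$, and it annihilates the Chern classes. Therefore every element of $\mathrm{SO}(H^2(X),\sq)$ extends to a graded ring automorphism of $H^*(X)$ that fixes the Chern classes.

Every $y\in H^2(X)$ with $\sq(y)\neq0$ has the hard Lefschetz property. We write $\Lambda_y$ for the dual Lefschetz operator, normalized so that $[y\cup,\Lambda_y]$ acts on $H^{2d}(X)$ by $2(d-n)$.

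Let $\alpha$ be a polynomial of degree $2k\leqslant 2n$ in the Chern classes. By \cite{Fuj} there is a constant $C(\alpha)$, the Fujiki constant, such that
\begin{equation}\label{eq:fujiki}
\int_X\alpha\, y^{2n-2k}=C(\alpha)\,\sq(y)^{n-k}\qquad\text{for all } y\in H^2(X).
\end{equation}
We put
\[
r=\frac{(2n-1)\,C(c_2)}{24\,C(1)} .
\]
This number is positive. For $K3^{[n]}$-type it equals $(n+3)/4$, see \eqref{eq:constants}.

\subsection{A relation above the middle dimension}
We use two known properties of $\td^{1/2}$. The first is Nieper-Wi{\ss}kirchen's formula \cite{N2}
\begin{equation}\label{eq:NW}
\int_X e^y\,\td^{1/2}=\Big(1+\frac{\sq(y)}{2r}\Big)^n\int_X\td^{1/2}.
\end{equation}
Since $C(1)\neq 0$, it shows that $C(\td^{1/2}_{2k})\neq0$ for all $0\leqslant k\leqslant n$. The second property is
\begin{equation}\label{eq:atomic}
\Lambda_y\big(\td^{1/2}\big)=\frac{2r}{\sq(y)}\;y\,\td^{1/2}\qquad\text{whenever }\sq(y)\neq0 .
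\end{equation}
It expresses the fact that $\CO_X$ is atomic, see Markman \cite{Mar2} and Beckmann \cite{Bec}. Its analogue for the holomorphic symplectic form is due to Jiang \cite{J}.

\begin{prop}\label{prop:vanish}
If $\sq(y)=-2r$, then $[e^y\td^{1/2}]_d=0$ for all $d>n$.
\end{prop}

\begin{proof}
Let $L=y\cup$ and $H=[L,\Lambda_y]$. Equation \eqref{eq:atomic} says that $L+\Lambda_y$ annihilates $\td^{1/2}$. We have
\[
e^{L}(L+\Lambda_y)e^{-L}=\Lambda_y+H,
\]
so $\Lambda_y+H$ annihilates $w=e^y\td^{1/2}$. In degree $d$ this gives
\[
\Lambda_y[w]_{d+1}=-2(d-n)\,[w]_d .
\]
The operator $\Lambda_y$ is injective in degrees greater than $n$. The claim follows by induction, starting from $d=n$.
\end{proof}

\begin{cor}\label{cor:W}
If $X$ is of $K3^{[n]}$-type, then $\mathsf W(h)$ vanishes in cohomology for every $h\in H^2(X)$.
\end{cor}

\begin{proof}
The class $\mathsf W(h)$ is a homogeneous polynomial in $h$. On the quadric $\sq(h)=-(n+3)/2$ it equals $[e^h\td^{1/2}]_{n+1}$, which is zero.
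\end{proof}

\begin{lem}\label{lem:nonzero}
If $y\neq0$ is isotropic and $2\leqslant 2k\leqslant n$, then $y^{n+1-2k}\td^{1/2}_{2k}\neq0$.
\end{lem}

\begin{proof}
Choose an isotropic class $y'$ with $\sq(y,y')\neq0$, and put $m=n-k$. Apply \eqref{eq:fujiki} to $y+sy'$ and compare the coefficients of $s^m$. This gives
\[
\binom{2m}{m}\int_X\td^{1/2}_{2k}\,y^m\,y'^{\,m}=C(\td^{1/2}_{2k})\,\big(2\sq(y,y')\big)^m\neq0 .
\]
It remains to note that $m\geqslant n+1-2k$.
\end{proof}

\section{Characteristic classes of Hilbert schemes}

We now study the characteristic classes of $S^{[n]}$ for all $n$ at once. Let $S$ be a projective $K3$ surface containing two smooth rational curves $C$ and $C'$ that meet transversally in a single point. For example, take a section and a suitable fibre component of an elliptic fibration with a reducible fibre.

\subsection{The universal formula}
By Nakajima and Grojnowski \cite{Nak,Gro}, the space $\BF=\bigoplus_nH^*(S^{[n]})$ is a polynomial ring. Its generators are the classes $\Fq_m(\alpha)$, where $m\geqslant1$ and $\alpha$ runs through a basis of $H^*(S)$. We say that $\Fq_m(\alpha)$ has \emph{size} $m$. Its degree is $m-1+\deg\alpha$, and the monomials of size $n$ form a basis of $H^*(S^{[n]})$. The product in $\BF$ is not the cup product.

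For a partition $\lambda$ of length $\ell$ and a class $\gamma\in H^*(S)$ we write
\[
\Fq_\lambda(\gamma)=\Fq_{\lambda_1}\cdots\Fq_{\lambda_\ell}(\Delta_{\ell*}\gamma),
\]
where $\Delta_\ell\colon S\to S^\ell$ is the small diagonal. Let $\pt\in H^4(S)$ be the class of a point, and let $\Delta'\in H^2(S)^{\otimes2}$ be the middle K\"unneth component of the diagonal. The classes $\Delta_{\ell*}\gamma$ have the following form.
\begin{itemize}
\item $\Delta_{\ell*}\pt=\pt^{\otimes\ell}$.
\item For $y\in H^2(S)$, the class $\Delta_{\ell*}y$ is the sum of the tensors with one factor $y$ and all other factors $\pt$.
\item The class $\Delta_{\ell*}1$ is the sum of the tensors with either one factor $1$ or one pair of factors $\Delta'$, and all other factors $\pt$.
\end{itemize}

Consider the multiplicative class
\[
\Phi_t=\exp\Big(\sum_{k\geqslant1}t_k\ch_{2k}\Big)=\sum_\mu\frac{t^\mu}{\mu!}\ch^\mu .
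\]
We grade $\BC[t]=\BC[t_1,t_2,\ldots]$ by $\deg t_k=2k$.

\begin{thm}[Boissi\`ere and Nieper-Wi{\ss}kirchen \cite{BN1,BN2}]\label{thm:BN}
There are coefficients $a_\lambda(t)$ and $b_\lambda(t)$, indexed by the non-empty partitions, such that
\[
\sum_{n\geqslant 0}\Phi_t(S^{[n]})=\exp\Big(\sum_\lambda a_\lambda\,\Fq_\lambda(1)+b_\lambda\,\Fq_\lambda(\pt)\Big).
\]
\end{thm}

Taking the logarithm shows that the coefficients lie in $\BC[t]$. Comparing degrees shows that $a_\lambda$ is homogeneous of degree $|\lambda|+\ell(\lambda)-2$. In particular,
\begin{equation}\label{eq:parity}
a_{(1)}=1,\qquad a_\lambda=0\ \text{ if }|\lambda|+\ell(\lambda)\text{ is odd}.
\end{equation}

We view $H^2(S)$ as a subspace of $H^2(S^{[n]})$ by pulling back from the symmetric product. This inclusion is isometric. The cup product with $y\in H^2(S)$ is the derivation $\Fq_m(\alpha)\mapsto m\,\Fq_m(y\alpha)$ of $\BF$, see \cite{Lehn}. Hence
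\begin{equation}\label{eq:master}
\sum_{n\geqslant0}e^y\,\Phi_t(S^{[n]})=\exp\Big(\sum_\lambda a_\lambda\,\Fq_\lambda\big(e^{|\lambda|y}\big)+b_\lambda\,\Fq_\lambda(\pt)\Big).
\end{equation}

\subsection{Lagrangian subvarieties}
Fix integers $a\geqslant b\geqslant1$ with $a+b=2k$, and let $o$ be the point $C\cap C'$. Let $W\subset S^{[2k]}$ be the closure of the set of subschemes $\xi\sqcup\xi'$, where $\xi\subset C\setminus o$ has length $a$ and $\xi'\subset C'\setminus o$ has length $b$. The following description goes back to Ran \cite{Ran}.

\begin{lem}\label{lem:W}
The variety $W$ is the blow-up of $C^{(a)}\times C'^{(b)}=\BP^a\times\BP^b$ along the subvariety $\BP^{a-1}\times\BP^{b-1}$ of pairs of divisors that both contain $o$.
\end{lem}

\begin{proof}
The cycle of a point of $W$ determines the pair of divisors. We may therefore work locally on $\BP^a\times\BP^b$ and split off the points away from $o$. If one of the two divisors avoids $o$, there is nothing to prove.

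Otherwise choose coordinates $(u,v)$ at $o$ with $C=\{v=0\}$ and $C'=\{u=0\}$. The divisors are given by monic polynomials $f(u)$ and $g(v)$ of degrees $a',b'\geqslant1$. The blow-up has the equation $\lambda g(0)=\mu f(0)$, where $[\lambda:\mu]\in\BP^1$.

The algebra $R=\BC[u,v]/(uv,uf,vg)$ has the basis $1,u,\ldots,u^{a'},v,\ldots,v^{b'}$. The element
\[
\varphi=\mu f+\lambda\big(g-g(0)\big)\in R
\]
is non-zero, and it is annihilated by $u$ and $v$. So the algebras $R/\varphi$ form a flat family of length $a'+b'$ over the blow-up. For $f(0)g(0)\neq0$ the member of this family is $\xi\sqcup\xi'$.

The family determines $f$ and $g$ through the characteristic polynomials of $u$ and $v$. It then determines $[\lambda:\mu]$ through the kernel of $R\to R/\varphi$. Hence the resulting map to the Hilbert scheme is an embedding.
\end{proof}

\begin{lem}\label{lem:milnor}
We have
\[
\int_W\ch_{2k}(S^{[2k]})=\frac{2}{(2k)!}\left((-1)^a\binom{2k}{a}-1\right)\neq0 .
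\]
\end{lem}

\begin{proof}
The variety $W$ is smooth and rational of dimension $2k$, so it is Lagrangian. Its normal bundle is therefore $\Omega_W$, and the integral equals $2\int_W\ch_{2k}(T_W)$.

Let $\eta,\eta'$ be the two hyperplane classes and let $E$ be the exceptional divisor. The centre of the blow-up is the transversal intersection of two divisors in the classes $\eta$ and $\eta'$. Hence in $K$-theory
\[
T_W=T_{\BP^a\times\BP^b}+\CO(\eta-E)+\CO(\eta'-E)+\CO(E)-\CO(\eta)-\CO(\eta')-\CO .
\]
Since $\eta^{2k}=\eta'^{\,2k}=0$, we obtain
\[
(2k)!\,\ch_{2k}(T_W)=(\eta-E)^{2k}+(\eta'-E)^{2k}+E^{2k}.
\]

The class $\eta-E$ is represented by a copy of $\BP^{a-1}\times\BP^b$, on which $E$ restricts to $\eta'$. So the first term has degree $(-1)^b\binom{2k-1}{b}$. By symmetry the second has degree $(-1)^a\binom{2k-1}{a}$. The third has degree
\[
-\int_{\BP^{a-1}\times\BP^{b-1}}\frac{1}{(1+\eta)(1+\eta')}=-1 .
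\]
The formula follows because $a\equiv b$ modulo $2$.
\end{proof}

\begin{prop}\label{prop:linear}
For $a\geqslant b\geqslant1$ with $a+b=2k$, the coefficient $\gamma_{a,b}$ of $t_k$ in $a_{(a,b)}$ is non-zero.
\end{prop}

\begin{proof}
A monomial in $\BF$ whose degree equals its size has as many factors $\Fq_m(1)$ as factors $\Fq_m(\pt)$. We may therefore compute $\ch_{2k}(S^{[2k]})$ modulo the $\Fq_m(\pt)$ by setting both kinds of factors to zero in Theorem \ref{thm:BN}. The result is
\[
\ch_{2k}(S^{[2k]})\equiv\sum_{\substack{a'\geqslant b'\geqslant 1\\ a'+b'=2k}}\gamma_{a',b'}\,\Fq_{a'}\Fq_{b'}(\Delta').
\]

Suppose that classes $\alpha_i$ are represented by cycles $\Gamma_i\subset S$. Then $\prod_i\Fq_{m_i}(\alpha_i)$ is supported on the subschemes whose cycle is $\sum_im_ix_i$ with $x_i\in\Gamma_i$. A point of $S$ can be moved off $C\cup C'$, so every monomial with a factor $\Fq_m(\pt)$ has degree zero on $W$.

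A two-dimensional cycle can be moved off $o$. A point of $W$ whose support avoids $o$ has length $a$ on $C$ and length $b$ on $C'$. Hence $\Fq_{a'}\Fq_{b'}(\Delta')$ has degree zero on $W$ unless $(a',b')=(a,b)$.

So $\int_W\ch_{2k}$ is a multiple of $\gamma_{a,b}$, and we conclude by Lemma \ref{lem:milnor}.
\end{proof}

\subsection{The quadratic part}
Let $p_1,p_2,\ldots$ be variables, where $p_m$ has size $m$. We define
\[
\CQ=\sum_{a\geqslant b\geqslant1}a_{(a,b)}(t)\,p_ap_b,\qquad Q_k=[t_k]\,\CQ .
\]

\begin{lem}\label{lem:span}
The following statements hold.
\begin{enumerate}
\item[(i)] The quadratic forms $Q_1,Q_2,\ldots$ are algebraically independent.
\item[(ii)] The coefficient $[t^\mu]e^{\CQ}$ equals $\frac{1}{\mu!}\prod_iQ_{\mu_i}$ plus terms with fewer than $2\ell(\mu)$ factors $p_m$.
\item[(iii)] The polynomials $[M]e^{\CQ}$, where $M$ runs through the monomials of size $2k$ in the $p_m$, span the degree $2k$ part of $\BC[t]$.
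\end{enumerate}
\end{lem}

\begin{proof}
The form $Q_k$ involves only $p_1,\ldots,p_{2k-1}$. By Proposition \ref{prop:linear} it does depend on $p_{2k-1}$. This proves (i).

Part (ii) holds because $\CQ$ is quadratic in the $p_m$ and vanishes at $t=0$.

By (i) and (ii), the polynomials $[t^\mu]e^{\CQ}$ with $|\mu|=k$ are linearly independent. They are homogeneous of size $2k$. Transposing the matrix of their coefficients gives (iii).
\end{proof}

\section{Relations up to the middle dimension}

\begin{thm}\label{thm:free}
Let $X$ be of $K3^{[n]}$-type and let $N\subset H^2(X)$ be a non-degenerate subspace of dimension at most $21$. Then there is no non-zero relation of degree $\leqslant n$ in $P_N$.
\end{thm}

\begin{proof}
We argue in three steps.

\medskip\noindent
\textbf{Step 1: Reduction to the Hilbert scheme.}
The statement concerns only the cohomology ring, the form $\sq$ and the Chern classes. We may thus take $X=S^{[n]}$.

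Choose $x\in H^2(S)$ with $x\cdot x=1$. Its orthogonal complement in $H^2(S)$ is non-degenerate of dimension $21$. By Witt's theorem, an isometry of $H^2(X)$ maps $N$ into this complement. After composing with the reflection in $x$ if necessary, the isometry has determinant one. By \S\ref{sec:llv} we may therefore assume that
\[
N\subset H^2(S),\qquad x\perp N .
\]

We may also assume that $N\neq0$. Multiplying a relation by a power of a non-zero element of $N$, we see that it suffices to treat degree $n$.

\medskip\noindent
\textbf{Step 2: A quotient of $\BF$.}
For $\alpha\in H^2(S)$ let $\alpha_N$ be the orthogonal projection to $N$. Define a ring homomorphism $\pi\colon\BF\to\Sym(N)[p_1,p_2,\ldots]$ by
\[
\Fq_m(1),\ \Fq_m(\pt)\mapsto0,\qquad
\Fq_m(\alpha)\mapsto(\alpha\cdot x)\,p_m+\delta_{m,1}\,\alpha_N .
\]
Let $\theta_N\in\Sym^2N$ be the inverse of the form on $N$. Then
\[
\pi\big(\Fq_a\Fq_b(\Delta')\big)=p_ap_b+\delta_{a,1}\delta_{b,1}\,\theta_N .
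\]

Let $y\in N$. Apart from multiples of $\Fq_m(y)$ and $\Fq_a\Fq_b(\Delta')$, every term of the exponent in \eqref{eq:master} has a factor $\Fq_m(1)$ or $\Fq_m(\pt)$. Hence
\[
\pi\Big(\sum_{n\geqslant 0} e^y\,\Phi_t(S^{[n]})\Big)=\exp\big(y+a_{(1,1)}\theta_N+\CQ\big).
\]
Now let $f\in\Sym^jN$ and $j+2|\mu|=n$. Comparing coefficients and polarizing, we find that the class $f\ch^\mu\in H^{2n}(S^{[n]})$ satisfies
\begin{equation}\label{eq:pi}
\pi(f\ch^\mu)=\mu!\,f\cdot[t^\mu]\exp\big(a_{(1,1)}\theta_N+\CQ\big).
\end{equation}

\medskip\noindent
\textbf{Step 3: Leading terms.}
Let $F=\sum_\mu f_\mu\ch^\mu$ be a non-zero element of $P_N$ of degree $n$. Let $\ell$ be the largest length of a partition $\mu$ with $f_\mu\neq0$. By \eqref{eq:pi} and Lemma \ref{lem:span}(ii), the part of $\pi(F)$ with $2\ell$ factors $p_m$ is
\[
\sum_{\ell(\mu)=\ell}f_\mu\,Q_{\mu_1}\cdots Q_{\mu_\ell}.
\]
This is non-zero by Lemma \ref{lem:span}(i). So $F$ is not a relation.
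\end{proof}

\section{Relations in degree $n+1$}

In this section we prove Theorem \ref{intro:first}. The main step is to show that an isotropic class imposes no relation of degree $n+1$ on the Chern classes.

\subsection{A characterization of $\td^{1/2}$}
We identify the polynomials in the $\ch_{2k}$ with linear forms on $\BC[t]$ by the pairing
\[
\langle\ch^\mu,t^\nu\rangle=\mu!\,\delta_{\mu\nu}.
\]
With this convention, pairing a polynomial $F$ with $\Phi_t$ gives back the class $F$.

Write $\td^{1/2}=\Phi_\tau$, where $\tau=(\tau_1,\tau_2,\ldots)$ and $\tau_1=-1/24$. For $g\in\BC[t]$ of degree $2k$ we have $\langle\td^{1/2}_{2k},g\rangle=g(\tau)$. Consider the homogeneous ideal
\[
I=\big(a_{(2,2)},\,a_{(4,2)},\,a_{(6,2)},\ldots\big)\subset\BC[t].
\]

\begin{lem}\label{lem:char}
A polynomial of degree $2k$ in the Chern classes that annihilates $I$ is a multiple of $\td^{1/2}_{2k}$.
\end{lem}

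\begin{proof}
By Proposition \ref{prop:linear}, the generator $a_{(2i,2)}$ is a non-zero multiple of $t_{i+1}$ plus a polynomial in $t_1,\ldots,t_i$. Hence $\BC[t]/I\cong\BC[t_1]$, and the annihilator of $I$ has dimension one in each even degree. Since $\td^{1/2}_{2k}\neq0$, it suffices to show that $a_{(2i,2)}(\tau)=0$.

Put $n'=2i+2$ and choose $y\in H^2(S)$ with $y\cdot y=-(n'+3)/2$. In \eqref{eq:master} with $t=\tau$, consider the component in the span of the monomials $\Fq_{2i}(\pt)\Fq_2(\alpha)$ with $\alpha\in H^2(S)$. We have $a_{(2)}=0$ by \eqref{eq:parity}, so only $\lambda=(2i,2)$ contributes. The component is therefore a positive multiple of
\[
a_{(2i,2)}(\tau)\,\Fq_{2i}(\pt)\,\Fq_2(y).
\]
It has size $n'$ and degree $n'+1$. So it vanishes by Proposition \ref{prop:vanish} applied to $S^{[n']}$.
\end{proof}

\begin{prop}\label{prop:isotropic}
Let $2\leqslant2k\leqslant n$, and let $F$ be a polynomial of degree $2k$ in the Chern classes. Assume that $y^{n+1-2k}F$ vanishes in $H^*(S^{[n]})$ for some non-zero isotropic class $y\in H^2(S)$. Then $F=0$.
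\end{prop}

\begin{proof}
Choose $x,y'\in H^2(S)$ with
\[
x\cdot x=y\cdot y'=1,\qquad y'\cdot y'=x\cdot y=x\cdot y'=0 .
\]
Fix $i$ with $1\leqslant i\leqslant k-1$. Let $w_1,w_2,z$ be variables of sizes $1,2,2i$, and put $w_m=0$ for $m\geqslant3$. Define a ring homomorphism $\pi'$ on $\BF$ by
\[
\Fq_m(1)\mapsto0,\qquad \Fq_m(\pt)\mapsto\delta_{m,2i}\,z,\qquad
\Fq_m(\alpha)\mapsto(\alpha\cdot x)\,p_m+(\alpha\cdot y')\,w_m\quad(\alpha\in H^2(S)).
\]
It sends $\Fq_a\Fq_b(\Delta')$ to $p_ap_b$, and $\Fq_m(y)$ to $w_m$.

We apply $\pi'$ to \eqref{eq:master} with $sy$ in place of $y$. In the exponent, the variable $w_2$ can only come from a term $\Fq_\lambda(y)$. It then appears together with $z^{\ell(\lambda)-1}$. Since $a_{(2)}=0$, all terms containing $w_2$ are divisible by $z$. The only one that is linear in $z$ is
\[
c\,s\,a_{(2i,2)}\,w_2\,z
\]
for some integer $c>0$. At $z=0$ the exponent reduces to $sw_1+\CQ$. We conclude that
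\begin{equation}\label{eq:wz}
[w_2z]\;\pi'\Big(\sum_{n\geqslant 0} e^{sy}\,\Phi_t(S^{[n]})\Big)=c\,s\,a_{(2i,2)}\,\exp(sw_1+\CQ).
\end{equation}

Put $j=n+1-2k\geqslant1$, and let $M$ be a monomial of size $2(k-1-i)$ in the $p_m$. Then $w_2\,z\,w_1^{j-1}M$ has size $n$. Pair \eqref{eq:wz} with $F$ and take the coefficient of $s^jw_1^{j-1}M$. The left hand side gives a coefficient of $\pi'(y^jF/j!)$ on $S^{[n]}$, which is zero by assumption. Hence
\[
\big\langle F,\ a_{(2i,2)}\cdot[M]e^{\CQ}\big\rangle=0 .
\]

Now let $i$ and $M$ vary. By Lemma \ref{lem:span}(iii), the polynomial $F$ annihilates the degree $2k$ part of $I$. By Lemma \ref{lem:char} it is a multiple of $\td^{1/2}_{2k}$, and by Lemma \ref{lem:nonzero} this multiple is zero.
\end{proof}

\subsection{Uniqueness of the first relation}

\begin{thm}\label{thm:first}
Let $X$ be of $K3^{[n]}$-type and let $N=\BC h$ with $\sq(h)\neq0$. Every relation of degree $n+1$ is the sum of a multiple of $\mathsf W(h)$ and a relation that does not involve $h$.
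\end{thm}

\begin{proof}
We may take $X=S^{[n]}$. Write the relation as
\[
\sum_k h^{n+1-2k}F_k,
\]
where $F_k$ is a polynomial of degree $2k$ in the Chern classes. After subtracting a multiple of $\mathsf W(h)$, we have $F_0=0$.

Every class $y$ with $\sq(y)\neq0$ is a multiple of a class in the $\mathrm{SO}(H^2(X),\sq)$-orbit of $h$. By \S\ref{sec:llv} we therefore have
\begin{equation}\label{eq:all y}
\sum_k\left(\frac{\sq(y)}{\sq(h)}\right)^ky^{n+1-2k}F_k=0
\end{equation}
in cohomology for all such $y$. By continuity, this holds for all $y\in H^2(X)$.

Suppose that $F_k\neq0$ for some $k$ with $2k\leqslant n$, and take the smallest such $k$. The left hand side of \eqref{eq:all y} is a polynomial in $y$. We divide it by $\sq(y)^k$ and then specialize to a non-zero isotropic class $y\in H^2(S)$. This gives $y^{n+1-2k}F_k=0$, which contradicts Proposition \ref{prop:isotropic}. So only a term with $2k=n+1$ can remain.
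\end{proof}

\begin{rmk}\label{rmk:n3}
For $n=3$ the subspace of $H^4(X)$ annihilated by $\mathfrak{so}(H^2(X),\sq)$ has dimension one. By duality the same is true in $H^8(X)$. The Fujiki constants \eqref{eq:constants} then give $2c_2^2=5c_4$. So relations of degree $n+1$ that do not involve $h$ can occur.
\end{rmk}

\section{Failure of Poincar\'e duality}

\subsection{Fujiki constants}
Let $\Kum_j$ denote a generalized Kummer variety of dimension $2j$. For the class $\Phi=\Phi_t$ we put
\[
\mathsf K=\sum_{j\geqslant0}\frac{\zeta^j}{(j+1)^2}\int_{\Kum_j}\Phi,\qquad
\mathsf H=\sum_{j\geqslant0}\zeta^j\int_{S^{[j]}}\Phi .
\]
The next lemma is proved for the total Chern class in \cite{COT}, building on \cite{EGL,N1}. The same argument works in general.

\begin{lem}\label{lem:fujiki}
On $S^{[n]}$, with $m=n-k$, we have
\[
C\big([\Phi]_{2k}\big)=(2m-1)!!\cdot[\zeta^k]\big(\mathsf K^m\mathsf H\big).
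\]
\end{lem}

\begin{proof}
Let $T$ be a projective surface with trivial canonical bundle, and let $L$ be a divisor class on $T$. By \cite{EGL,N1} there are universal series $\mathsf A$ and $\mathsf D$ in $\zeta$ such that
\[
\sum_{n\geqslant0}\zeta^n\int_{T^{[n]}}e^L\,\Phi=\exp\big((L\cdot L)\,\mathsf A+c_2(T)\,\mathsf D\big).
\]

Suppose that $T$ is abelian. The translation map $T\times\Kum_{n-1}\to T^{[n]}$ is \'etale of degree $n^4$. Under this map $\Phi$ pulls back from the second factor, and $L$ restricts to $nL$ on the first. Hence
\[
\int_{T^{[n]}}L^2\,\Phi=\frac{L\cdot L}{n^2}\int_{\Kum_{n-1}}\Phi,
\]
which shows that $\mathsf A=\zeta\mathsf K/2$.

For $T=S$, the case $L=0$ gives $\exp(24\mathsf D)=\mathsf H$. The claim follows by comparing the coefficients of $(L\cdot L)^m\zeta^n$ and using \eqref{eq:fujiki}.
\end{proof}

We apply the lemma to $\Phi=\exp(ac_2+bs_4)$, where
\[
s_4=c_2^2-2c_4=12\ch_4 .
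\]
A $K3$ surface has $c_2=24$. The other Chern numbers that we need are taken from \cite{EGL,N1}:
\[
\begin{array}{c|cc}
 & c_2^2 & c_4\\\hline
S^{[2]} & 828 & 324\\
\Kum_2 & 756 & 108
\end{array}
\qquad\qquad
\begin{array}{c|cc}
 & c_2^3 & c_2c_4\\\hline
S^{[3]} & 36800 & 14720\\
\Kum_3 & 30208 & 6784
\end{array}
\]
They give
\begin{align*}
\log\mathsf K&=6a\,\zeta+(24a^2+60b)\,\zeta^2+\big(\tfrac{404}{3}a^3+680ab\big)\zeta^3+\cdots,\\
\log\mathsf H&=24a\,\zeta+(126a^2+180b)\,\zeta^2+\big(\tfrac{2416}{3}a^3+3040ab\big)\zeta^3+\cdots.
\end{align*}
Lemma \ref{lem:fujiki} now yields the following constants (compare \cite{BS}):
\begin{equation}\label{eq:constants}
\begin{aligned}
C(1)&=(2n-1)!!,\\
C(c_2)&=6(n+3)\,(2n-3)!!,\\
C(c_2^2)&=12(3n^2+16n+25)\,(2n-5)!!,\\
C(s_4)&=60(n+1)\,(2n-5)!!,\\
C(c_2^3)&=8(27n^3+189n^2+533n+571)\,(2n-7)!!,\\
C(c_2s_4)&=40(9n^2+26n+25)\,(2n-7)!!.
\end{aligned}
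\end{equation}
The class
\[
\beta=C(s_4)\,c_2^2-C(c_2^2)\,s_4
\]
has $C(\beta)=0$ by construction. On the other hand, \eqref{eq:constants} gives
\begin{equation}\label{eq:beta}
C(c_2\beta)=-2880\,(n-1)(n-3)(n+3)\,(2n-5)!!\,(2n-7)!!,
\end{equation}
which is non-zero for $n\geqslant4$.

\subsection{The pairing in degree two}

\begin{thm}\label{thm:duality}
Let $X$ be of $K3^{[n]}$-type with $n\geqslant4$, and let $\sq(h)\neq0$. Let $A\subset H^{2*}(X)$ be the subring generated by $h$ and the Chern classes. Then
\[
\dim A^{2n-2}\geqslant3,\qquad \dim A^2=2 .
\]
In particular, some non-zero class in $A^{2n-2}$ is orthogonal to $A^2$.
\end{thm}

\begin{proof}
We have $\dim A^2=2$ by Theorem \ref{thm:free}. We may scale $h$ so that $\sq(h)=1$.

Let $\theta=\sum_ie_i^2\in H^4(X)$, where $e_1,\ldots,e_{23}$ is an orthonormal basis of $H^2(X)$. Let $\alpha$ be a polynomial of degree $2(n-m)$ in the Chern classes, with $m\geqslant 1$. Applying the Laplace operator in $y$ to \eqref{eq:fujiki} gives
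\[
\int_X\alpha\,\theta\,h^{2m-2}=\frac{2m+21}{2m-1}\,C(\alpha).
\]

We pair the three classes $h^{2n-2}$, $c_2h^{2n-4}$ and $\beta h^{2n-6}$ with $h^2$, $\theta$ and $c_2$. The resulting matrix is
\[
\begin{pmatrix}
C(1)&\frac{2n+21}{2n-1}\,C(1)&C(c_2)\\[3pt]
C(c_2)&\frac{2n+19}{2n-3}\,C(c_2)&C(c_2^2)\\[3pt]
0&0&C(c_2\beta)
\end{pmatrix}.
\]
The two fractions are different, and $C(1)$ and $C(c_2)$ are non-zero. By \eqref{eq:beta} the matrix is invertible. So the three classes are linearly independent.
\end{proof}

\end{document}
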